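# Exact Tails of the Flat-to-Stationary Crossover in the Kardar-Parisi-Zhang Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** The height gained by an initially flat (1+1)-dimensional Kardar-Parisi-Zhang (KPZ) interface between times $t_0$ and $t_0+\Delta t$ has a universal distribution. It depends on $\tau=\Delta t/t_0$ and connects the Baik-Rains and GOE Tracy-Widom laws. This Letter determines its right tail for every $\tau$, up to a factor $1+o(1)$. The leading decay is $\exp\{-\frac23[1+\sqrt{\tau/(\tau+2)}\,]s^{3/2}\}$, and the stationary tail emerges through an explicit function of $\tau^{1/3}s$. The left tail keeps its stationary leading exponent at every finite $\tau$. All results are proved for the KPZ fixed point.

---

A randomly growing line typically develops height fluctuations of order $t^{1/3}$, correlated over distances of order $t^{2/3}$. These exponents characterize the Kardar-Parisi-Zhang (KPZ) class [1]. On these scales the height is described by the KPZ fixed point [2], which for a flat substrate is

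$$h(x,t)=\sup_y\mathcal L(y,0;x,t).\tag{1}$$

Here $\mathcal L$ is the directed landscape, the scaling limit of polynuclear growth and related models [3]. The variable $t^{-1/3}h(0,t)$ has the law of $\chi_1$, which is $2^{-2/3}$ times a Tracy-Widom variable of the Gaussian orthogonal ensemble (GOE) [4]. A stationary initial condition gives the Baik-Rains variable $\chi_0$ instead [5].

Takeuchi [6] found, in simulations and in liquid-crystal experiments, that the rescaled height difference

$$\Delta q_\zeta=\frac{h(\zeta\Delta t^{2/3},t_0+\Delta t)-h(0,t_0)}{\Delta t^{1/3}}\tag{2}$$

has universal statistics governed by $\tau=\Delta t/t_0$. The law of $\Delta q\equiv\Delta q_0$ moves from that of $\chi_0$ to that of $\chi_1$ as $\tau$ increases. He obtained the crossover functions by fitting.

Since then, Liu [7] has expressed the flat multi-time distribution through contour integrals of Fredholm series. The two-time covariance has been analyzed for small and large $\tau$ [8] and at large distance [9]. Known two-time tail results concern a large height at one point [10], or bound the increments of a curved interface with unspecified constants [11]. The large deviation principle of Das, Dauvergne, and Virág [12] expresses leading exponents through variational problems, but gives no corrections. Closest to our question is Ref. [13], on a different interpolation between $\chi_1$ and $\chi_0$, generated by Brownian initial data of variable amplitude. Its right tail is known up to a power of $s$. To our knowledge, not even the leading tail coefficients of (2) have been found at finite $\tau$.

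This Letter proves three statements. Fix $\zeta\in\mathbb R$, write $\sim$ when a ratio tends to one, and put

$$\sigma=\sqrt{\frac{\tau}{\tau+2}},\qquad \phi(\zeta)=(1-\sigma^2)\zeta s-(1+\sigma^3)\zeta^2\sqrt s+\tfrac23(1-\sigma^4)\zeta^3 .$$

**(i)** *For every fixed $\tau\in(0,\infty)$, as $s\to\infty$,*

$$P(\Delta q_\zeta>s)\sim\frac{e^{-2\sigma(1-\sigma)}\,e^{-\frac23(1+\sigma)s^{3/2}}}{8\pi\sqrt\sigma\,(1-\sigma)\,s^{3/2}}\sum_\pm e^{\phi(\pm\zeta)}\Big\langle e^{-2\sigma\tau^{-1/3}(\sqrt s\pm\sigma\zeta)\chi_1}\Big\rangle .\tag{3}$$

*The last factor is given, as $y\to\infty$, by*

$$\big\langle e^{-y^2\chi_1/2}\big\rangle\sim c_1e^{1/4}\sqrt{\pi/2}\;y^{23/16}\exp\Big(\frac{y^3}{3}-\frac{\sqrt2}{3}y^{3/2}\Big),\tag{4}$$

*where $c_1=2^{-13/48}e^{\zeta_{\rm R}'(-1)/2}$ and $\zeta_{\rm R}$ is the Riemann zeta function.*

**(ii)** *If $s\to\infty$ and $\tau^{1/3}s\to x\in(0,\infty)$, then*

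$$P(\Delta q_\zeta>s)\sim\Omega(x)\,\frac{e^{-\frac23s^{3/2}-\zeta^2\sqrt s}}{\sqrt\pi\,s^{3/4}}\cosh\big(\zeta s+\tfrac23\zeta^3\big),\tag{5}$$

*where*

$$\Omega(x)=\int_{\mathbb R}P(\chi_1\le a)\,K_1(a,a+x)\,da$$

*is positive and continuous on $[0,\infty)$, with $\Omega(0)=1$. Here $K_1$ solves*

$$K(a,u)=B(a+u)+\int_a^\infty K(a,v)B(v+u)\,dv\tag{6}$$

*with $B(r)=2^{-1/3}\mathrm{Ai}(2^{-1/3}r)$.*

**(iii)** *For every fixed $\tau\in(0,\infty)$, $\ \ln P(\Delta q\le-s)\sim-s^3/12$.*

The coefficient $\frac23(1+\sigma)$ in (3) is a crossover function in closed form. It increases from the Baik-Rains value $2/3$ to the GOE value $4/3$. At $\zeta=0$, Eq. (4) adds terms of order $s^{3/4}$ and $s^{3/8}$ to the exponent and makes the total power $s^{-73/64}$. A similar $s^{3/4}$ term occurs for the gap between the top eigenvalues of a random matrix [14]. In (5) with $\zeta=0$, the factor multiplying $\Omega$ is the Baik-Rains tail [13], so $\Omega$ measures the departure from stationarity.

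We begin with the setting and the known results that we use. By scale invariance, take $\Delta t=1$ and $t_0=T=1/\tau$. The composition law and independent increments of $\mathcal L$ [3] give

$$\Delta q_\zeta=\sup_y[H(y)+A(y)]-H(0),\qquad A(y)=\mathcal A_2(y)-(y-\zeta)^2 .\tag{7}$$

Here $H=h(\cdot,T)$ is a rescaled Airy$_1$ process and $\mathcal A_2$ is an independent Airy$_2$ process. Both are stationary and reflection symmetric. Let $F$ and $F_2$ be the distribution functions of $H(0)$ and $\mathcal A_2(0)$. Let $W$ be an independent Brownian motion with $W(0)=0$ and variance $2y$. For any $c>-y/t$, define

$$S_{t,y}(r)=\int_{c+i\mathbb R}\frac{dz}{2\pi i}\,e^{tz^3/3+yz^2-rz}=t^{-1/3}e^{2y^3/3t^2+ry/t}\,\mathrm{Ai}\Big(\frac{r+y^2/t}{t^{1/3}}\Big).$$

Taking absolute values under the integral gives

$$|S_{t,y}(r)|\le[4\pi(tc+y)]^{-1/2}e^{tc^3/3+yc^2-rc}.\tag{8}$$

From now on $B=S_{2T,0}$, which at $T=1$ is the function in (ii).

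(a) The variable $\sup_y[\mathcal A_2(y)-y^2]$ has the law of $\chi_1$ [15]. For large $r$ [4,16],

$$P(\chi_1>r)\le Ce^{-\frac43r^{3/2}},\qquad P(\chi_1\le-r)\sim c_1r^{-1/16}e^{-r^3/6-\sqrt2\,r^{3/2}/3},\tag{9}$$

and $\ln F_2(-r)=-r^3/12+O(\ln r)$. Laplace's method gives (4), and also $\langle e^{\lambda\chi_1}\rangle\le C\lambda^2e^{\lambda^3/12}$ for $\lambda\ge1$. For $y\ge y_1\ge y_0$ we have $(y-y_0)^2\ge(y-y_1)^2+(y_1-y_0)^2$. Stationarity therefore yields the stochastic bound

$$\sup_{y\ge y_1}[\mathcal A_2(y)-(y-y_0)^2]\le_{\rm st}\chi_1-(y_1-y_0)^2 .\tag{10}$$

The same holds for $H+\mathcal A_2$, with $(T+1)^{1/3}\chi_1$ in place of $\chi_1$.

(b) Quastel and Remenik [17] showed that, for $0=y_0<\dots<y_n$, the probability that $H(y_j)\le g_j$ for all $j$ is the Fredholm series $\det(I-N)$ on $\mathbb R$, where

$$N(u,v)=B(u+v)-\big\langle S_{2T,-y_n}(u+v+W(y_n));\ u+W(y_j)\le g_j\ \text{for all }j\big\rangle .\tag{11}$$

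Their semigroup identity says that $S_{2T,-y}(r+W(y))$ is a martingale in $y$.

(c) For real $z$, half-Brownian initial data give the Baik-Ben Arous-Péché law [18]:

$$P\Big(\sup_{y\ge0}[W(y)-2zy+\mathcal A_2(y)-y^2]\le d\Big)=F_2(d)\Big[1-\int_d^\infty Q(r)\varphi_z(r)\,dr\Big].\tag{12}$$

Here $\varphi_z(r)=e^{z^3/3-zr}-\int_0^\infty e^{zr'}\mathrm{Ai}(r+r')\,dr'$, and $Q=(I-K_{\rm Ai})^{-1}\mathrm{Ai}$ on $(d,\infty)$, with $K_{\rm Ai}$ the Airy kernel. At $z=0$ the probability equals $F_{\rm GOE}(d)^2$.

(d) The field $s^{-1}\mathcal L(y\sqrt s,t;y'\sqrt s,t')$ obeys a large deviation principle at speed $s^{3/2}$, with a good rate function, for uniform convergence on bounded sets [12]. We need two rates from that work. The event that the values from $(0,0)$ to both points $(\pm y_*,1)$ are at least $\sigma\ge0$ has minimal rate

$$\tfrac43(\sigma+y_*^2)^{3/2}+\tfrac43y_*^3+2\sigma y_*\tag{13}$$

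(see also [19]). The metric in which paths pay $\int\dot y^2dt$ and earn $\nu^2$ per unit time on the segment $\{0\}\times[0,T]$ has rate $\frac43\nu^3T$.

We prove (i) and (ii) together. Set

$$\ell=T^{1/3},\quad\theta=2T+1=\sigma^{-2},\quad k=\sqrt s,\quad w=\sigma\sqrt s,$$
$$\lambda=k+w,\quad\mu=k-w,\quad L=Tw,\quad\mathcal E=e^{-\frac23\lambda s}.$$

In both limits $\mu\asymp\sqrt s$, $L\ge\mu$, $L^2\asymp Ts$, $\ell\le Cs$, and $c\le w\ell\le C\sqrt s$. The positive constants $c,C$ may change from line to line. We write $f\lesssim g$ for $|f|\le e^{o(s^{3/2})}g$, with a deterministic error term uniform in the other variables. A quantity is *negligible* if it is $O(\mathcal Ee^{-cs^{3/2}})$. Such quantities do not affect (3) or (5).

Our first task is to treat one side of the origin. Let

$$X=\sup_{0\le y\le L}[H(y)+A(y)],\qquad p(a,b)=P(H(0)\le a,\ X>b).$$

The integrated tail of $X-H(0)$ is

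$$U(s')\equiv\int_{s'}^\infty P(X-H(0)>r)\,dr=\int_{\mathbb R}p(a,a+s')\,da .\tag{14}$$

We take $|s'-s|\le1$ and $b=a+s'$. By (9) and $X\le_{\rm st}(T+1)^{1/3}\chi_1$, the values of $a$ outside $\mathcal I=[-\ell s^{3/5},\ell s^2]$ contribute negligibly. We therefore assume $a\in\mathcal I$, so that $e^{-2wa}\lesssim1$.

Condition on $A$, and apply (11) on a dyadic grid in $[0,L]$ with $g_0=a$ and $g_j=b-A(y_j)$ for $j\ge1$. As in Refs. [2,20], we stop the martingale when the barrier is first exceeded. This gives

$$N(u,v)=1_{u>a}B(u+v)+1_{u\le a}M(u,v).$$

As the grid is refined, $M$ converges pointwise to

$$M(u,v)=\big\langle S_{2T,-\vartheta}(u+v+W(\vartheta));\ \vartheta<L\big\rangle_W,$$

where $\vartheta=\inf\{y>0:W(y)+A(y)>d\}$ and $d=b-u\ge s-1$.

At the stopping time, $W\ge d-A$. Hence, for $z=w+i\omega$,

$$\big|e^{-zW(\vartheta)-z^2\vartheta}\big|\le e^{kW(\vartheta)-k^2\vartheta}\;e^{\lambda[A(\vartheta)+\mu\vartheta-d]+\omega^2\vartheta}.\tag{15}$$

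The first factor has $W$-average at most one. By (a),

$$\sup_y[A(y)+\mu y]=Y+\mu\zeta+\mu^2/4,$$

with $Y$ distributed as $\chi_1$. We combine these facts with (8) at $c=w$ and with the identities $\lambda\mu^2/4+\lambda^3/12=(k^3+w^3)/3$ and $k^3+\theta w^3=\lambda s$. For $u\le a$ and all $v$, the result is

$$M(u,v)\lesssim\mathcal EZ\,e^{k(u-a)-w(v-a)},\qquad Z=e^{\lambda Y-\lambda^3/12}.\tag{16}$$

This bound also holds uniformly on the grids.

To expand the determinant, consider any kernel satisfying the weaker bound

$$|M(u,v)|\le\eta\,e^{\lambda(u-a)/2-w(v-a)}\qquad(u\le a).\tag{17}$$

Let $D(\alpha)$ be $\det(I-N)$ with $M$ replaced by $\alpha M$. Multiplying the kernel by $\gamma(v)/\gamma(u)$, where $\gamma(u)=\min\{1,e^{w(u-a)}\}$, leaves $D$ unchanged. For $|\alpha|\le1/\eta$, the new kernel is bounded, uniformly in $v$, by

$$e^{\mu(u-a)/2}\quad(u\le a),\qquad C\ell^{-1}e^{-c(u+a)_+/\ell}\quad(u>a).$$

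The integral of this bound is $O(s^{3/5})$. Hadamard's inequality then gives

$$|D(\alpha)|\le\sum_n\frac{n^{n/2}}{n!}(Cs^{3/5})^n\le e^{Cs^{6/5}}\lesssim1 .$$

The same domination justifies the grid limit of the Fredholm series.

We have $D(0)=F(a)>0$ and $D'(0)=-F(a)\mathcal T_a[M]$, where

$$\mathcal T_a[M]=\int_{-\infty}^a du\,\Big[M(u,u)+\int_a^\infty M(u,v)R_a(v,u)\,dv\Big].\tag{18}$$

Here $R_a=B(I-P_aB)^{-1}$, the operator $B$ has kernel $B(u+v)$, and $P_a$ projects onto $(a,\infty)$. By Cauchy's estimate, the $n$th Taylor coefficient of $D$ is at most $e^{Cs^{6/5}}\eta^n$ in modulus. In particular,

$$F(a)\mathcal T_a[M]\lesssim\eta\quad\text{for every kernel obeying (17).}\tag{19}$$

For our kernel we may take $\eta\lesssim\mathcal EZ$, and $p_A\equiv P(H(0)\le a,X>b\mid A)$ equals $D(0)-D(1)$. Use the Taylor series when $\eta\le1/2$, and $0\le p_A\le1$ otherwise. For $0<\delta\le1$ this gives

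$$p_A\lesssim\mathcal EZ,\qquad p_A-F(a)\mathcal T_a[M]\lesssim(\mathcal EZ)^{1+\delta}.\tag{20}$$

By (a),

$$\langle(\mathcal EZ)^{1+\delta}\rangle\lesssim\mathcal E\exp\Big\{-\delta\lambda\Big[\frac{2s}3-\frac{(1+\delta)(2+\delta)\lambda^2}{12}\Big]\Big\}.$$

This is negligible for small $\delta$, because $\lambda^2/s=(1+\sigma)^2$ is bounded away from 4. Thus $p(a,b)=F(a)\mathcal T_a[\langle M\rangle]$ up to a negligible error.

Next we average $M$ over $A$. By the definition of $S$,

$$\langle M(u,v)\rangle=\int_{w+i\mathbb R}\frac{dz}{2\pi i}\,e^{2Tz^3/3-z(u+v)}\,\Phi_L(z),\qquad\Phi_L(z)=\big\langle e^{-zW(\vartheta)-z^2\vartheta};\vartheta<L\big\rangle .\tag{21}$$

The function $\Phi_\infty$, defined without the cutoff, is entire. Indeed, the argument for (15), with $k$ replaced by a number larger than $|z|$, dominates its integrand locally uniformly in $z$. For real $z$, Girsanov's theorem and stationarity of $\mathcal A_2$ identify $1-\Phi_\infty(z)$ with (12), evaluated at $z-\zeta$ and $d+\zeta^2$. By analyticity this identity holds for complex $z$.

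The leading part of $\Phi_\infty$ is

$$\Psi(z)=e^{z^3/3-\zeta z^2}\int_d^\infty e^{-zr}S_{1,\zeta}(r)\,dr .$$

Put $m=e^{(k^3+w^3)/3-\lambda d}\le1$. On the contour, $|e^{2Tz^3/3}|=e^{2Tw^3/3-2L\omega^2}$. Equations (15) and (8) give

$$\Phi_L\lesssim me^{L\omega^2},\qquad\Psi\lesssim me^{|\zeta|\omega^2},$$

the second even with absolute values inside the integral. The range $|\omega|>\mu/2$ is therefore suppressed by $e^{-cs^{3/2}}$ for both functions.

For $|\omega|\le\mu/2$, use $L\ge\mu$ and apply (10) with $y_1=\mu$:

$$\sup_{y\ge L}\big[A(y)+(\mu+\omega^2/\lambda)y\big]\le_{\rm st}\chi_1+\mu\omega^2/\lambda+2\mu\zeta .$$

Together with (15), this gives

$$\Phi_\infty-\Phi_L\lesssim m\,e^{-\lambda\mu^2/4+L\omega^2}.$$

For $r,r'\ge0$ we have $\mathrm{Ai}(r+r')\le e^{-r'\sqrt r}\mathrm{Ai}(r)$. Hence $K_{\rm Ai}(r,r')\le\mathrm{Ai}(r)\mathrm{Ai}(r')$ on the relevant half-line, and $Q=\mathrm{Ai}\,[1+O(e^{-\frac43d^{3/2}})]$ there. The same inequality bounds the integral term of $\varphi_{z-\zeta}(r)$ by $\mathrm{Ai}(r)$. Since also $1-F_2(d)=O(e^{-\frac43d^{3/2}})$, we find for all $d\ge s-1$ that

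$$\Phi_\infty-\Psi\lesssim e^{-\frac43d^{3/2}}\lesssim m\,e^{-\mu^2(2k+w)/3}.$$

Replacing $\Phi_L$ by $\Psi$ in (21) thus changes $\langle M\rangle$ by at most $e^{-cs^{3/2}}\mathcal E\,e^{k(u-a)-w(v-a)}$. The resulting kernel is

$$G(u,v)=\int_b^\infty S_{1,\zeta}(r-u)\,S_{\theta,-\zeta}(r+v)\,dr .\tag{22}$$

Its time parameters, $1$ and $2T+1$, are the difference and the sum of the two observation times. This is the origin of $\sigma$.

Fix a small $\epsilon_0>0$ and redefine $G$ to be zero for $u<a-\epsilon_0s$. By (8), the discarded part obeys (17) with $\eta\lesssim\mathcal Ee^{-\epsilon_0\mu s/2}$. Applying (19) to both changes, we obtain

$$U(s')=\int_{\mathcal I}F(a)\,\mathcal T_a[G]\,da+\text{negligible}.\tag{23}$$

To evaluate (23) we need the resolvent, for which we use the standard method of inverse scattering [21]. The kernel $R_a$ is smooth and symmetric. The function $K(a,u)=R_a(a,u)$ solves (6) for all real $u$, and $K(a,a)=\rho(a)\equiv F'(a)/F(a)$. From $\partial_aR_a(v,u)=-K(a,v)K(a,u)$ we get

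$$R_a(v,u)=K(v,u)+\int_a^vK(r,v)K(r,u)\,dr .\tag{24}$$

Apply $\partial_a^2-\partial_u^2$ to (6), integrate twice by parts, and use uniqueness of the solution. This gives $(\partial_a^2-\partial_u^2)K=2V(a)K$, with $V=-\rho'$. The function $\kappa(\xi,r)=K(\xi-r/2,\xi+r/2)$ and its derivatives vanish as $\xi\to\infty$. Hence, for either sign of $r$,

$$\kappa(\xi,r)=\rho(\xi)+\int_0^rdr'\int_\xi^\infty V(\xi'-r'/2)\,\kappa(\xi',r')\,d\xi' .\tag{25}$$

Recall that $(\ln F_{\rm GOE})''=(q'-q^2)/2$, where $q$ is the Hastings-McLeod solution of Painlevé II [4,22]. It is positive and decreasing, and decays like $\mathrm{Ai}$ at $+\infty$. At $-\infty$ it satisfies $q(r)^2\sim|r|/2$ and $q'(r)=o(|r|)$. So $V>0$, and for fixed $T$,

$$V(a)\sim|a|/T,\qquad\rho(a)\sim a^2/(2T)\qquad(a\to-\infty).$$

Let $\bar\rho(a)=\int_a^\infty\sup_{r'\ge r}V(r')\,dr$. The $n$th term in the iteration of (25) is bounded by

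$$\frac{\bar\rho(\xi-r_+/2)^{n+1}|r|^n}{n!\,(n+1)!}.$$

By induction, it is asymptotic to $\rho(\xi)^{n+1}r^n/[n!(n+1)!]$ as $\xi\to-\infty$, uniformly for $|r|\le1$. Consequently, for fixed $T$, $a\to-\infty$, and $r=O(1/\rho)$ with $\rho=\rho(a)$,

$$K(a,a+r)=J(r)+o(\rho),\qquad J(r)=\sum_{n\ge0}\frac{\rho^{n+1}r^n}{n!\,(n+1)!}.\tag{26}$$

The iteration also gives $|K(a,u)|\le\bar\rho\,e^{2\sqrt{\bar\rho|u-a|}}$, with $\bar\rho$ evaluated at $\min(a,u)$, and $K(a,u)>0$ for $u\ge a$. Together with (9) and $F\rho=F'$, this proves the stated properties of $\Omega$.

Write $u_-=\max(-u,0)$. At $T=1$, the bound on $K$ and (24) imply

$$|R_a(v,u)|\le C(1+u_-^2)\,e^{C(1+u_-)\sqrt{v-u}}\qquad(u\le a\le v).$$

For general $T$, divide all heights by $\ell$ and multiply the bound by $\ell^{-1}$. Now use $u_-\le a_-+(a-u)$. Since $s/\ell\le C(w\ell)^2$, on the support of $G$ we have

$$\frac{a-u}{\ell}\sqrt{\frac{v-u}{\ell}}\le C\sqrt{\epsilon_0}\,w(v-u).$$

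The remaining term in the exponent is handled by the arithmetic-geometric mean inequality. For small $\epsilon_0$ we obtain

$$|R_a(v,u)|\le Cw\,e^{Ca_-^2/L+w(v-u)/2}\qquad(a-\epsilon_0s\le u\le a\le v).\tag{27}$$

We can now evaluate (23). Put $k'=k-\zeta$ and $w'=w+\sigma^2\zeta$. With these contours, (8) reads

$$|S_{1,\zeta}(s+r)|\le\Sigma_1e^{-k'r},\qquad|S_{\theta,-\zeta}(s+r)|\le\Sigma_2e^{-w'r},\tag{28}$$

where

$$\Sigma_1=\frac{e^{-\frac23s^{3/2}+\zeta s-\zeta^2\sqrt s+\frac23\zeta^3}}{2\sqrt\pi\,s^{1/4}},\qquad\Sigma_1\Sigma_2=\frac{\sqrt\sigma}{4\pi\sqrt s}\,\mathcal E\,e^{\phi(\zeta)}.$$

By the Airy asymptotics, the first bound in (28) is an asymptotic equality for bounded $r$. Take $s'=s+r_0/\lambda$ with $r_0$ fixed. Equations (27) and (28) dominate all the integrals below, and give

$$|\mathcal T_a[G]|\le C\,\Sigma_1\Sigma_2\,s^{-1}e^{-2w'a+Ca_-^2/L}.\tag{29}$$

Consider first fixed $T$. Insert the left tail (9) into $F(a)$ times (29). For $a\le-1$ the exponent is concave, with its maximum at $-2\sqrt L+o(1)$ and curvature of order $s^{1/4}$ there. Only the window $|a+2\sqrt L|\le1$ therefore contributes to leading order. In this window $\rho(a)\sim2w$ and $a^2/(\theta w)\to2(1-\sigma^2)$.

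For $r=O(s^{1/4})$, the Airy asymptotics give $S_{\theta,-\zeta}(s+r)\sim\Sigma_2e^{-w'r-r^2/(4\theta w)}$. Thus, for $u,v=a+O(s^{-1/2})$,

$$G(u,v)\sim\frac{\Sigma_1\Sigma_2}{\lambda}\,e^{-r_0-2w'a-2(1-\sigma^2)}\,e^{k(u-a)-w(v-a)} .$$

Termwise integration of (26) shows that $1\pm\int_0^\infty J(\pm r)e^{-cr}dr=e^{\pm\rho/c}$. Inserting (26) into (24) and (18), we find that the last exponential in $G$ contributes

$$\frac1\mu+e^{\rho/w}\int_0^\infty J(-r)\,\frac{e^{-wr}-e^{-kr}}{\mu}\,dr=\frac{e^{\rho/w-\rho/k}}{\mu}\sim\frac{e^{2(1-\sigma)}}{\mu}.$$

Since $\int F(a)e^{-2w'a}da=\langle e^{-2w'H(0)}\rangle/(2w')$, it follows that

$$\lambda\,U(s+r_0/\lambda)\sim e^{-r_0}\,\frac{\Sigma_1\Sigma_2}{2w\mu}\,e^{-2\sigma(1-\sigma)}\big\langle e^{-2w'\ell\chi_1}\big\rangle .\tag{30}$$

In the limit (ii), $s/\ell\to x$, $\ell\Sigma_2$ stays bounded, and $L\asymp\ell^2$. Moreover $\ell S_{\theta,-\zeta}(\ell r)\to S_{2,0}(r)$ locally uniformly. The $r$ integral in (22) and the $u$ integral in (18) concentrate at their endpoints, and each gives a factor $1/k$. At fixed $a/\ell$, therefore,

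$$\mathcal T_a[G]\sim\frac{e^{-r_0}\Sigma_1}{s}\Big[B(2a+s)+\int_a^\infty K(a,v)B(v+a+s)\,dv\Big].$$

By (6), the bracket equals $K(a,a+s)=\ell^{-1}K_1(a/\ell,(a+s)/\ell)$. Dominated convergence, using (9) and (29), gives

$$\lambda\,U(s+r_0/\lambda)\sim e^{-r_0}\,\Sigma_1\,\Omega(x)/\sqrt s .\tag{31}$$

The tail of $X-H(0)$ is monotone, so at $s$ it lies between the left and right difference quotients of $-U$. Letting $r_0\to0$ after $s\to\infty$ gives

$$P(X-H(0)>s)\sim\lambda U(s).$$

Reflection gives the same result for $-L\le y\le0$, with $-\zeta$ in place of $\zeta$. The sum of the two contributions is exactly (3), or (5).

To finish the proof of (i) and (ii), we must exclude $|y|>L$ and the event that both sides contribute at once. For the first, we may assume $H(0)\ge-\ell s^{3/5}$. Apply (10) to $H+\mathcal A_2$, and then Chebyshev's exponential inequality. The probability that $|y|\ge L$ makes (7) exceed $s$ is

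$$\lesssim\exp\big\{\lambda\big[(T+1)\lambda^2/12-s+\ell s^{3/5}-(L-|\zeta|)^2\big]\big\}.$$

From $\lambda^2\le2(1+\sigma^2)s$ we get $(T+1)\lambda^2/4\le s+L^2$. The bound is thus at most $\mathcal Ee^{-\lambda L^2/2}$, which is negligible.

For the second, label the two sides by $\pm$. The joint event has probability at most

$$\int P(H(0)\le a,\ X_+>a+s-1,\ X_->a+s-1)\,da .$$

By (20), it suffices to show that $\langle\min(Z_+,Z_-)\rangle\le e^{-cs^{3/2}}$. Here $Z_\pm$ are built from

$$Y_\pm=\sup_y[\mathcal A_2(y)-(y-\zeta\mp\mu/2)^2].$$

By (9), for any $\epsilon>0$ the part where either $Y_\pm$ differs from $\lambda^2/4$ by more than $\epsilon s$ has the required size. On the remaining event, $Z_\pm\le e^{\lambda^3/6+\epsilon\lambda s}$. We bound the probability of this event by splitting it into two cases, with $\epsilon\le\delta^2/2$.

If a maximizer lies farther than $\delta\sqrt s$ from its center $\zeta\pm\mu/2$, then (10) bounds the probability by $4P(\chi_1\ge\lambda^2/4+\delta^2s/2)$. Otherwise, the function $s^{-1}\mathcal A_2(\zeta+y\sqrt s)-y^2$ reaches $\sigma-\epsilon-\delta$ within distance $\delta$ of both $\pm y_*$, where $y_*=(1-\sigma)/2$. The rate function in (d) is good, so the minimal rate of this closed event tends to (13) as $\delta\to0$. That value exceeds $(1+\sigma)^3/6$ by at least $\frac43y_*^3$.

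For a fixed small $\delta$, both cases thus have probability at most $e^{-\lambda^3/6-cs^{3/2}}$, with $c$ independent of $\epsilon$. Choosing $\epsilon$ small completes the proof of (i) and (ii).

It remains to prove (iii), so let $\zeta=0$. Taking $y=0$ in (7) gives $P(\Delta q\le-s)\le F_2(-s)$, which is the upper bound. For the lower bound, fix $\epsilon\in(0,1)$ and a small $\delta>0$. By (7), $\Delta q\le-s$ whenever

$$\begin{aligned}\mathcal A_2(y)&\le-(1+\epsilon)s,& H(y)-H(0)&\le\epsilon s&&\text{for }|y|\le\delta\sqrt s,\\ \mathcal A_2(y)&\le s+y^2/2,& H(y)-H(0)&\le-2s+y^2/2&&\text{for }|y|>\delta\sqrt s .\end{aligned}\tag{32}$$

The conditions on $\mathcal A_2$ are independent of those on $H$.

For $\mathcal A_2$, take $z=0$ and $d=-(1+3\epsilon)s$ in (12). By (a), that event has probability at least $F_2(d)e^{-Cs^{3/2}}$. Its intersection with $\{\min_{[0,2\delta\sqrt s]}W<-\epsilon s\}$ has probability at most $F_2(d)e^{-\epsilon^2s^{3/2}/(8\delta)}$, which is much smaller when $\delta$ is small. On the rest of the event, $\mathcal A_2\le-(1+\epsilon)s$ throughout $[0,2\delta\sqrt s]$, provided $4\delta^2\le\epsilon$. Stationarity lets us center this interval at the origin.

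The second condition on $\mathcal A_2$ has probability tending to one. Both conditions are decreasing events, and $\mathcal A_2$ is positively associated, by Harris's inequality in its last-passage approximation [15]. Their joint probability is therefore at least $\frac14F_2(d)e^{-Cs^{3/2}}$.

For $H$, choose $\nu$ with $\nu^2T\ge3$ and $2\nu\delta\ge3$, and consider the metric described in (d). Its value from $(0,0)$ to $(0,T)$ is $\nu^2T$. A path to $(y,T)$ that last visits the segment at time $T-r$ earns at most $\nu^2(T-r)-y^2/r$. Hence the value from any point at time zero to $(y,T)$ is at most $(\nu^2T-2\nu|y|)_+$.

For each fixed $\Lambda$, the rescaled landscape is within $\epsilon/2$ of this metric for endpoints in $[-\Lambda,\Lambda]$, with probability at least $\exp[-(\frac43\nu^3T+1)s^{3/2}]$ for large $s$. Outside this box we use that $\mathcal L(y',0;y,T)+(y-y')^2/T$ is stationary in $(y',y)$, and that its maximum over a unit square has tail at most $Ce^{-cr^{3/2}}$ [3]. A union bound gives

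$$\mathcal L(y',0;y,T)\le y^2/2\quad\text{whenever }\max(|y|,|y'|)\ge\Lambda\sqrt s,$$

except with probability $e^{-c\Lambda^3s^{3/2}}$. For large $\Lambda$, both events hold with probability at least $e^{-Cs^{3/2}}$. By (1), they imply the conditions on $H$ in (32). Thus

$$P(\Delta q\le-s)\ge F_2\big(-(1+3\epsilon)s\big)\,e^{-C_\epsilon s^{3/2}},$$

and letting $\epsilon\to0$ after $s\to\infty$ proves (iii).

To summarize, we have obtained the right tail of the flat-to-stationary crossover, with all constants, at every time ratio and spatial separation. We have also found the function $\Omega$ through which the stationary tail emerges. Equation (3) and statement (iii) give the crossover of the high moments,

$$\lim_{n\to\infty}\big(\langle\Delta q^n\rangle/\langle\chi_0^n\rangle\big)^{1/n}=\Big(1+\sqrt{\tau/(\tau+2)}\Big)^{-2/3}.$$

The two tails behave differently. The right coefficient changes continuously with $\tau$, whereas the left one stays at $1/12$ and takes the GOE value $1/6$ only if $\tau\to\infty$ first. Hence no two crossover laws are related by a shift and rescaling, and none is a mixture of the two limiting laws. Closed forms for the low-order cumulants measured in Ref. [6], and the subleading terms of the left tail, are not obtained here.

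---

[1] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] K. Matetski, J. Quastel, and D. Remenik, Acta Math. **227**, 115 (2021).

[3] D. Dauvergne, J. Ortmann, and B. Virág, Acta Math. **229**, 201 (2022), with the tail bound in Corollary 10.7; M. Nica, J. Quastel, and D. Remenik, Forum Math. Sigma **8**, e63 (2020); D. Dauvergne and B. Virág, arXiv:2104.08210.

[4] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994); **177**, 727 (1996).

[5] J. Baik and E. M. Rains, J. Stat. Phys. **100**, 523 (2000); M. Prähofer and H. Spohn, Phys. Rev. Lett. **84**, 4882 (2000).

[6] K. A. Takeuchi, Phys. Rev. Lett. **110**, 210604 (2013), arXiv:1301.5081.

[7] Z. Liu, Ann. Probab. **50**, 1255 (2022).

[8] P. L. Ferrari and H. Spohn, SIGMA **12**, 074 (2016); P. L. Ferrari and A. Occelli, Math. Phys. Anal. Geom. **22**, 1 (2019); R. Basu, S. Ganguly, and L. Zhang, Commun. Math. Phys. **383**, 1805 (2021).

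[9] L. Chen and F. Pu, arXiv:2607.17113.

[10] J. de Nardis and P. Le Doussal, arXiv:1612.08695; Z. Liu and Y. Wang, arXiv:2208.12215; Z. Liu and R. Zhang, arXiv:2501.00932.

[11] I. Corwin, P. Ghosal, and A. Hammond, Ann. Probab. **49**, 832 (2021).

[12] S. Das, D. Dauvergne, and B. Virág, arXiv:2405.14924, Theorem 1.1 and Sec. 1.1. Equation (13) is the rescaled "V or Y" example of Sec. 2.

[13] B. Meerson and J. Schmidt, arXiv:1707.00662; P. L. Ferrari and B. Vető, arXiv:2007.13496.

[14] A. Perret and G. Schehr, J. Stat. Phys. **156**, 843 (2014); see also J. Liu, arXiv:2611.13666.

[15] K. Johansson, Commun. Math. Phys. **242**, 277 (2003).

[16] J. Baik, R. Buckingham, and J. DiFranco, Commun. Math. Phys. **280**, 463 (2008).

[17] J. Quastel and D. Remenik, Probab. Theory Relat. Fields **157**, 605 (2013), arXiv:1201.4709, Theorem 1 and Proposition 1.2.

[18] J. Baik, G. Ben Arous, and S. Péché, Ann. Probab. **33**, 1643 (2005); for the variational form, I. Corwin, Z. Liu, and D. Wang, Ann. Appl. Probab. **26**, 2030 (2016).

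[19] S. Ganguly and M. Hegde, arXiv:2208.08922.

[20] J. Quastel and D. Remenik, arXiv:1606.09228.

[21] F. J. Dyson, Commun. Math. Phys. **47**, 171 (1976); P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).

[22] S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980).
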